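# Dynamic Pooling under Heterogeneity: The Achievable Region and the Core in Deceased-Donor Organ Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shared waiting list for deceased-donor organs can last only if no region, and no group of regions, would do better by leaving it. Okada (2026) shows how to satisfy each single region when there is one organ type and all patients have the same compatibility probability and abandonment rate. This paper drops all three restrictions, lets health change during the wait, and allows coalitions to secede. Call a market $\kappa$-fine if each patient class either has all compatibility probabilities at most $\kappa$ or has an arrival rate at least $1/\kappa$ times its exit rate. We give an explicit convex set that contains every achievable vector of transplant rates. In a $\kappa$-fine market, a priority policy delivers at least $1-2\sqrt\kappa$ of every coordinate of any chosen point of this set. The bound does not depend on the numbers of classes, organ types or regions, and its order is sharp. It yields priority indices and a polynomial-time algorithm for participation-constrained design. It also yields a policy, without transfers, that no coalition can improve upon by more than the same factor. The exact core is nonempty in Okada's model at all parameter values, and in large sparse markets in which every region supplies every organ type. In general it can be empty.

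**Keywords:** Deceased-donor organ allocation; Dynamic matching; Achievable region; Core; Index policies; Queueing networks

## 1 Introduction

Sharing organs across regions prevents waste, because an organ with no suitable local recipient may have one elsewhere. Sharing also moves organs away from the regions that procure them. Whether a pooled system can be sustained therefore depends on what its members could achieve outside it.

Okada (2026) studies this question in a queueing model with impatient patients and perishable organs. That paper describes the achievable utilities by priority rankings and computes the best policy that leaves each region at least at its autarky level. The analysis needs a single organ type, a common compatibility probability and a common abandonment rate, and the paper leaves open how to recover either result without any one of them. Yet differences in sensitization, urgency and organ quality are the main subject of actual allocation rules.

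A second question arises even in the homogeneous model. Two regions that each prefer the national list to autarky may still prefer a list of their own. The relevant notion of stability is then the *core*, and it has to be reached through the allocation rule, since regions cannot pay one another for organs.

Heterogeneity makes exact optimization intractable: there is no polynomial-time approximation scheme for the optimal throughput unless P = NP (Yan and Varma, 2026). We show that both questions can nevertheless be answered, with an error controlled by one parameter $\kappa$. The parameter is small when every patient class is either hard to match or numerous. The market may have arbitrarily many classes and organ types, and its rates may differ by arbitrary factors.

The main step is to describe the achievable region, up to a factor $1-2\sqrt\kappa$ in each coordinate, by an explicit convex set. A guarantee on total welfare would not be enough, because the whole loss could fall on one small region. Our policy caps the rate at which each class is served, in such a way that the queues it manages are exactly independent in steady state. The convex set also has economies of scale: the pooled market can carry out any fractional combination of the plans of seceding coalitions. This is the property that Scarf's theorem on the core requires.

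Section 4 characterizes the achievable region. Section 5 derives the priority indices and the algorithm. Section 6 proves existence of the approximate core in all markets and of the exact core in two classes of markets, and gives a three-region market whose core is empty.

## 2 Related Literature

One strand of work seeks guarantees for dynamic matching with abandonment that hold on all instances. When one side must be matched on arrival, Aouad and Saritaç (2022) obtain $1-1/e$ of the optimal online reward, and AmaniHamedani et al. (2024) improve this by a small constant. Arnosti et al. (2026) obtain the optimal ratio $1/2$ against an omniscient planner, using priorities of the form "reward minus value." AmaniHamedani et al. (2025) give an approximation scheme for a fixed number of queues with a common abandonment rate. Our ratio tends to one as $\kappa\to0$, for any number of queues.

We borrow two ideas from this strand. Exponential constraints on sets of types appear in Huang and Shu (2021) and AmaniHamedani et al. (2024). Their exponents are determined by arrivals, whereas ours contain the queue lengths that the policy induces. Comparison with independent queues is used by Aouad and Saritaç (2022) and AmaniHamedani et al. (2024). Here we impose exact independence and show that it costs only $O(\sqrt\kappa)$.

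Another strand studies large markets. Fluid models of kidney allocation include Zenios et al. (2000) and Ata et al. (2021). Aveklouris et al. (2025) and He et al. (2026) prove asymptotic optimality for a fixed compatibility network as volume grows. He et al. obtain rates for total reward, with constants that depend on the network. Small compatibility probabilities are central to Akbarpour et al. (2020) and Ashlagi et al. (2019), who consider one or two agent types. Our bound covers both regimes, and mixtures of them, at finite size.

Finally, the core of pooled service systems with transferable costs is studied by Anily and Haviv (2010), Özen et al. (2011) and Karsten et al. (2015). Csáji and Nguyen (2026) study the core of static kidney exchange. We know of no earlier core theorem for matching queues with abandonment.

## 3 Model

### 3.1 Setup and Notation

There is a finite set $\mathcal R$ of regions, there are $K$ patient classes $i$, and there are finitely many organ types $j$. Each class belongs to one region $r(i)$.

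Class-$i$ patients arrive in a Poisson stream of rate $\lambda_i\ge0$. While waiting, each abandons at rate $d_i>0$ and moves to another class $k$ of the same region at rate $\tau_{ik}\ge0$. These moves represent changes in health. The *exit rate* of class $i$ is $D_i=d_i+\sum_k\tau_{ik}$. Every class can be reached by some arriving patient.

Region $r$ supplies type-$j$ organs in a Poisson stream of rate $\mu_j^r\ge0$, and $\mu_j=\sum_r\mu_j^r>0$. An organ is transplanted at once or lost. It is compatible with each waiting class-$i$ patient with probability $\rho_{ij}\in[0,1]$, and such a transplant has value $v_{ij}\ge0$. All arrival streams, patient clocks and compatibility draws are independent.

The market is *homogeneous* if there is one organ type, there are no class changes, and $\rho$ and $d$ are common to all classes. This is the model of Okada (2026).

### 3.2 Achievable Rates and Flow Conservation

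A policy starts from empty queues. It may randomize and may use the entire history, including the compatibility draws of the current organ. A vector $x=(x_{ij})\ge0$ is *achievable* if some policy satisfies

$$\liminf_{T\to\infty}\frac1T\,E[\text{number of type-}j\text{ organs given to class }i\text{ by time }T]\ \ge\ x_{ij}\qquad\text{for all }i,j.$$

We then say that the policy *delivers* $x$. Let $\mathcal X$ be the set of achievable vectors. The utility of region $r$ is

$$u^r(x)=\sum_{i:\,r(i)=r}\sum_jv_{ij}x_{ij}.$$

Dividing by the region's arrival rate, as Okada does, would change none of our results.

Write $x_i=\sum_jx_{ij}$ and $x_\bullet=(x_i)_i$. Define the matrix $A$ by $(Aq)_i=D_iq_i-\sum_k\tau_{ki}q_k$. Its Neumann series shows that $A^{-1}\ge\operatorname{diag}(1/D_i)$ entrywise. Flow conservation, $Aq+x_\bullet=\lambda$, associates with $x$ the mean queue lengths

$$q(x)=A^{-1}(\lambda-x_\bullet).$$

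Lowering $x$ raises $q(x)$.

### 3.3 Scope of the Modeling Assumptions

**Definition 1 (Fine market).** Let $0<\kappa\le1/4$. Class $i$ is *sparse* if $\rho_{ij}\le\kappa$ for all $j$. A class that is not sparse is *thick* if $D_i\le\kappa\lambda_i$. The market is *$\kappa$-fine* if every class is sparse or thick.

A sparse class may be arbitrarily rare and arbitrarily urgent. A thick class may have any compatibility probabilities, including 0 and 1. As an indication of scale, Okada's U.S. calibration has one class per region, $d=0.000167$ and $\lambda_i\ge3.06$ per day. This gives $2\sqrt\kappa<0.015$, however the organs are divided into types.

The standard large-market limits are special cases. Multiplying all arrival rates by $n$ makes every class with $\lambda_i>0$ satisfy the definition with $\kappa=O(1/n)$. If all $\rho_{ij}$ are also divided by $n$, every class is sparse. We call this second limit the *sparse scaling*.

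## 4 The Achievable Region

### 4.1 A Convex Outer Bound

Let $f(z)=1-e^{-z}$ and $a_{ij}=-\log(1-\rho_{ij})$. Given queue lengths $q$, the *exposure* of class $i$ to organ type $j$ is $z_{ij}=a_{ij}q_i$. When $\rho_{ij}=1$ we set $z_{ij}=\infty$ for every $q_i\ge0$. For a set $G$ of classes, write $z_j(G)=\sum_{i\in G}z_{ij}$, and similarly for other vectors.

Let $\mathcal F$ be the set of $x\ge0$ such that $q(x)\ge0$ and, with exposures computed from $q(x)$,

$$x_j(G)\ \le\ \mu_j\,f\bigl(z_j(G)\bigr)\qquad\text{for all }j\text{ and }G.\tag{1}$$

The right side is the rate at which type-$j$ organs would find a compatible patient in $G$ if the queues stayed at their means. The set $\mathcal F$ is compact and convex, and with any $x$ it contains all smaller nonnegative vectors.

### 4.2 Capped Priority Policies

Fix a target $x\in\mathcal F$ and let $q=q(x)$. A sparse class with $q_i=0$ has $x_i=0$ and is ignored below.

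A *list* $\ell$ is an ordered subset of the classes. For an organ type $j$ and a class $i$ on the list, put

$$s_i=\sum_{k\text{ before }i}z_{kj},\qquad b_i^{j\ell}=e^{-s_i}f(z_{ij}).$$

For classes off the list, put $b_i^{j\ell}=0$. The function $G\mapsto f(z_j(G))$ is nondecreasing and submodular, so $\{b\ge0: b(G)\le f(z_j(G))\text{ for all }G\}$ is a polymatroid. Its vertices are exactly the vectors $b^{j\ell}$ (Edmonds, 1970). By (1), each organ type therefore has a lottery $(\alpha_{j\ell})_\ell$ over at most $K+1$ lists such that

$$x_{ij}=\mu_j\sum_\ell\alpha_{j\ell}\,b_i^{j\ell}.\tag{2}$$

The policy keeps a pool of *active* patients, which every patient joins on arrival. Let $N_i$ be the number of active class-$i$ patients, and let $\theta=1-\sqrt\kappa/2$. For organ type $j$, define

$$\begin{array}{llll}
\text{sparse }i:&\xi_i=N_i/q_i,&Z_i=a_{ij}N_i,&c_i=f(\theta Z_i),\\[2pt]
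\text{thick }i:&\xi_i=\min\{1,N_i/q_i\},&Z_i=z_{ij},&c_i=\xi_i\,f(\theta Z_i).
\end{array}$$

For a thick class with $q_i=0$, we read $\xi_i$ as $\mathbf 1_{N_i\ge1}$. For a class on list $\ell$, put $S_i=\sum_{k\text{ before }i}Z_k$ and

$$y_i^{j\ell}=\min\bigl\{\xi_i\,b_i^{j\ell},\ e^{-\theta S_i}c_i\bigr\}.\tag{3}$$

Off the list, $y_i^{j\ell}=0$. Finally, let $\Lambda_i=D_iq_i+x_i$ and $m_i(N_i)=D_iN_i+x_i\xi_i$.

**Definition 2 (Capped priority policy).** The capped priority policy for $x$ has three rules.

1. A type-$j$ organ draws list $\ell$ with probability $\alpha_{j\ell}$ and passes down it. If it reaches class $i$ and an active patient there is compatible, it goes to such a patient with probability $y_i^{j\ell}/(R_ig_i)$. Here $R_i=1-\sum_{k\text{ before }i}y_k^{j\ell}$, and $g_i$ is the probability that one of the $N_i$ patients is compatible.
2. An active class-$i$ patient is made inactive at total rate $x_i\xi_i-\sum_j\mu_j\sum_\ell\alpha_{j\ell}y_i^{j\ell}$.
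3. When one of $N_i$ active class-$i$ patients changes class, that patient stays active with probability $q_i\,m_i(N_i)/(N_i\Lambda_i)$.

Inactive patients may receive any organ that would otherwise be discarded. We do not count these transplants.

### 4.3 Accuracy of the Bound

**Theorem 1.** *In every market, $\mathcal X\subseteq\mathcal F$. In a $\kappa$-fine market, the capped priority policy for any $x\in\mathcal F$ delivers $(1-2\sqrt\kappa)\,x$. Hence*

$$(1-2\sqrt\kappa)\,\mathcal F\ \subseteq\ \mathcal X\ \subseteq\ \mathcal F.$$

Appendix A proves the theorem. The next example shows that the order $\sqrt\kappa$ is best possible.

**Example 4.1.** Take one class and one organ type, with $\rho=d=1$ and $\lambda=\mu=n\ge4$. Then $\kappa=1/n$ and $\mathcal F=[0,n]$. The best policy allocates whenever it can. It delivers $n(1-\pi_0)$, where $\pi_0$ is the probability that the queue is empty, and

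$$\frac1{\pi_0}=\sum_{k\ge0}\prod_{l=1}^k\frac{n}{n+l}\le\sum_{k\ge0}\frac1{1+k^2/(2n)}\le1+\pi\sqrt{n/2}<4\sqrt n.$$

So the constant 2 in Theorem 1 cannot be replaced by $1/4$.

The theorem also reaches classes that are neither sparse nor thick, provided that the organ types they match easily arrive often.

**Corollary 1.** *Let $0<\kappa\le1/9$. Suppose that every pair $(i,j)$ satisfies at least one of $\rho_{ij}\le\kappa$, $D_i\le\kappa\lambda_i$ and $D_i\le\kappa^2\mu_j$. Then $(1-3\sqrt\kappa)\mathcal F\subseteq\mathcal X$.*

Appendix B.1 gives the proof. With a single organ type, the loss is thus at most $3(\max_iD_i/\mu)^{1/4}$, whatever the patients' arrival rates and compatibility probabilities. We do not claim that this last exponent is sharp.

## 5 Index Policies and Constrained Optimization

### 5.1 Priority Indices

In the homogeneous model, a class is ranked by the weighted value of its transplant. Under heterogeneity, one subtracts a price that measures the value of keeping the patient waiting.

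**Proposition 1.** *Let $x$ maximize $\sum_rw_ru^r$ over $\mathcal F$, where $w\ge0$. There are prices $p_i\ge0$ such that the lists in (2) can be chosen to rank classes in decreasing order of the index*

$$w_{r(i)}v_{ij}-p_i,$$

*to include all classes with a positive index, and to omit all classes with a negative index.*

The lottery over lists therefore only breaks ties. In large sparse markets the caps can be dropped as well. The *plain priority policy* for $x$ draws a list as in (2) and gives the organ to the first class on it that has a compatible patient. Write $\nu_i=\sum_j\mu_ja_{ij}$, which bounds the rate at which a class-$i$ patient meets compatible organs.

**Proposition 2.** *If every class is sparse, the long-run transplant rates $x^\circ$ of the plain priority policy for $x\in\mathcal F$ satisfy*

$$\|x^\circ-x\|_1\le4\sqrt\kappa\left(1+\frac{2\max_i\nu_i}{\min_id_i}\right)\|x\|_1.$$

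Under the sparse scaling the relative error is $O(n^{-1/2})$, so static index policies are asymptotically optimal. The two propositions are proved in Appendices B.2 and B.3.

### 5.2 Computing the Policy

**Proposition 3.** *For $\eta\in(0,1)$, one can construct, in time polynomial in the input size and $1/\eta$, a linear system that projects onto a polytope $\mathcal F_\eta$ with $(1-\eta)\mathcal F\subseteq\mathcal F_\eta\subseteq\mathcal F$. Given $x\in\mathcal F$, the lotteries in (2) can be found with polynomially many arithmetic operations, counting $\exp$ and $\log$ as one operation each.*

Appendix B.4 contains the construction. Consider the problem of maximizing $\sum_rw_ru^r(x)$ subject to any number of constraints $Mx\ge h$, where $w$ and $M$ are nonnegative. Regional participation constraints and guarantees to particular classes have this form. Suppose some policy meets the constraints. Solve the linear program over $\mathcal F_\eta$ with right side $(1-\eta)h$, and run the capped priority policy for its solution. In a $\kappa$-fine market, this attains the optimal value and satisfies every constraint up to the factor $1-2\sqrt\kappa-\eta$.

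## 6 Participation of Coalitions

### 6.1 The Core

A nonempty coalition $C\subseteq\mathcal R$ that secedes keeps its own patients and its organ supply $\mu_j^C=\sum_{r\in C}\mu_j^r$. Let $\mathcal X^C$ and $\mathcal F^C$ be the sets $\mathcal X$ and $\mathcal F$ of this smaller market, with zero rates for classes outside $C$.

**Definition 3 (Core).** A vector $x\in\mathcal X$ is in the *$\varepsilon$-core* if there is no coalition $C$ and no $x'\in\mathcal X^C$ with $(1-\varepsilon)u^r(x')>u^r(x)$ for all $r\in C$. The *core* is the $0$-core.

Singleton coalitions give Okada's participation constraints, and the grand coalition gives weak Pareto efficiency. A seceding coalition may use any policy, however complex.

Weights $\delta_C\ge0$ are *balanced* if $\sum_{C\ni r}\delta_C=1$ for every region $r$. The following lemma states the economies of scale in pooling.

**Lemma 1.** *Let $\delta$ be balanced and let $x^C\in\mathcal F^C$ for each $C$. Then $\bar x=\sum_C\delta_Cx^C$ lies in $\mathcal F$. Suppose further that all $\rho_{ij}<1$, and that $\mu_j^C\le(1-\sigma)\mu_j$ for all $j$ whenever $\delta_C>0$. Then, with exposures computed from $q(\bar x)$,*

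$$\bar x_j(G)\le\mu_j\,f\bigl((1-\sigma)z_j(G)\bigr)\qquad\text{for all }j\text{ and }G.$$

### 6.2 Approximate Stability

**Theorem 2.** *Every market has a nonempty $1/e$-core. In a $\kappa$-fine market, some capped priority policy delivers a vector in the $2\sqrt\kappa$-core.*

Lemma 1 and Theorem 2 are proved in Appendices B.5 and B.6. The target of the policy in Theorem 2 is weakly Pareto efficient in the convex set $\mathcal F$, so it maximizes some weighted welfare and Proposition 1 applies. One weight per region and one price per class thus determine priorities, up to ties, that satisfy all $2^{|\mathcal R|}-1$ coalitions within the stated factor.

### 6.3 Exact Stability

**Theorem 3.** *Every homogeneous market has a nonempty core. A core vector is delivered by one priority list together with a lottery at registration, that is, by a tiered policy in the sense of Okada (2026).*

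Under heterogeneity, the slack in Lemma 1 can pay for the loss in Theorem 1. Let $q^+=A^{-1}\lambda$ and $q^-=(A+\operatorname{diag}(\nu_i))^{-1}\lambda$. These are the mean queues when nobody is served and when each class-$i$ patient is served at rate $\nu_i$.

**Theorem 4.** *Suppose that $\rho_{ij}\le\kappa$ and $\mu_j^r\ge\sigma\mu_j$ for all $i,j,r$. Let $B$ satisfy $q^+\le e^Bq^-$ and $\sum_ia_{ij}q_i^+\le B$ for all $j$. If $8\sqrt\kappa\le\sigma e^{-B}$, then the core is nonempty.*

*In particular, take any market in which every region supplies every organ type. Under the sparse scaling, its core is nonempty for all sufficiently large $n$.*

Appendices B.7 and B.8 contain the proofs.

### 6.4 A Market with an Empty Core

Thickness cannot replace sparsity in Theorem 4. The next example adapts to a triangle the vertex-cover construction that Yan and Varma (2026) use to prove hardness.

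**Example 6.1.** There are three regions and three patient types. Each type arrives in each region at rate $n\ge100$ and abandons at rate 1, and there are no class changes. Thus $\kappa=1/n$. There are four organ types.

- A *common* organ suits every patient and has value 1. Each region supplies it at rate $303n$.
- For $k=1,2,3$, *rare* organ $k$ suits exactly the patients whose type is not $k$, and has value 2. Region $k$ supplies it at rate $0.8$, and each other region at rate $0.1$.

**Proposition 4.** *In Example 6.1, the $(\kappa/200)$-core is empty, and hence so is the core.*

Appendix B.9 verifies the claim. Catching a rare organ requires keeping a patient waiting, at the risk of losing that patient. Any two regions can catch most of their rare organs by keeping one patient in reserve. The three regions together need two such patients, and their surplus is too small to satisfy every pair.

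## 7 Conclusion

When each patient class is hard to match or numerous, one convex set describes what a heterogeneous allocation system can achieve. The error is of order $\sqrt\kappa$ in every transplant rate, regardless of how many types there are. To this accuracy, priority indices remain optimal, participation-constrained policies can be computed in polynomial time, and pooling is stable against every coalition without transfers. Stability is exact in the homogeneous model and in large sparse markets whose regions all supply each organ type, and it can fail otherwise.

Two questions remain. The smallest $\varepsilon$ for which all $\kappa$-fine markets have a nonempty $\varepsilon$-core lies between order $\kappa$ and order $\sqrt\kappa$, and we have not determined it. Our core theorems also rest on Scarf's theorem, so they do not give a polynomial-time method for finding the regional weights.

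## A Proof of Theorem 1

### A.1 Proof Outline

We state four lemmas, deduce the theorem, and then prove the lemmas.

**Lemma 2.** *In every market, $\mathcal X\subseteq\mathcal F$.*

**Lemma 3.** *The capped priority policy is well defined. Given $N$, $j$ and $\ell$, it allocates the organ to class $i$ with probability $y_i^{j\ell}$. The process $N$ is ergodic. In steady state its coordinates are independent, with*

$$P(N_i=n)\ \propto\ \prod_{l=1}^n\frac{\Lambda_i}{m_i(l)}.$$

*For a sparse class, this is the Poisson law with mean $q_i$.*

Fix $j$ and $\ell$ and drop them from the notation. Consider a class with $b_i>0$, so that $s_i<\infty$ and $z_i>0$. Define

$$W_i=\min\{\xi_i,\ f(Z_i)/f(z_i)\}.$$

For a thick class, $W_i=\xi_i$. The next two lemmas concern the steady state. The first bounds the loss from fluctuations of class $i$ itself, and the second the loss from the classes ranked above it.

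**Lemma 4.** $E\,W_i\ge1-\sqrt\kappa$.

**Lemma 5.** $E(\theta S_i-s_i)^+\le\sqrt\kappa/2$.

Concavity of $f$ gives $c_i\ge\theta W_if(z_i)$, and $\xi_i\ge W_i$. Therefore (3) implies

$$y_i\ \ge\ \theta\,b_iW_i\min\{1,e^{s_i-\theta S_i}\}\ \ge\ \theta\,b_iW_i\bigl(1-(\theta S_i-s_i)^+\bigr).$$

The variable $W_i$ depends only on $N_i$, and $S_i$ depends only on the other coordinates. By Lemmas 3–5,

$$E\,y_i\ \ge\ (1-\sqrt\kappa/2)^2(1-\sqrt\kappa)\,b_i\ \ge\ (1-2\sqrt\kappa)\,b_i.$$

By ergodicity, the long-run rate of type-$j$ transplants to class $i$ is $\mu_j\sum_\ell\alpha_{j\ell}E\,y_i^{j\ell}$. By (2), this is at least $(1-2\sqrt\kappa)x_{ij}$. ∎

### A.2 Proof of Lemma 2

Fix a policy that delivers $x$, and let $Q(t)$ be its queue vector. Let $x^T$ and $q^T$ be its expected transplant rates and queue lengths, averaged over $[0,T]$. The mean of $Q(t)$ is bounded, by comparison with the system that makes no transplants. Counting entries and exits gives

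$$\lambda-Aq^T-x^T_\bullet=E\,Q(T)/T\to0.$$

Suppose that $\rho_{ij}<1$ for all $i\in G$. A type-$j$ organ arriving at time $t$ has a compatible patient in $G$ with probability $E f(\sum_{i\in G}a_{ij}Q_i(t))$. Jensen's inequality then gives $x^T_j(G)\le\mu_jf(\sum_{i\in G}a_{ij}q_i^T)$. If instead $\rho_{ij}=1$ for some $i\in G$, then (1) only requires $x_j(G)\le\mu_j$.

Any limit point $\hat x$ of $x^T$ therefore lies in $\mathcal F$. Since $0\le x\le\hat x$, so does $x$. ∎

### A.3 Proof of Lemma 3

*The rules are well defined.* Since $c_k\le f(\theta Z_k)$, we have $y_k\le e^{-\theta S_k}-e^{-\theta(S_k+Z_k)}$. Summing over the classes before $i$ gives $R_i\ge e^{-\theta S_i}$.

Next we check that $g_i\ge c_i$.

- For a sparse class, $g_i=f(Z_i)$.
- For a thick class with $N_i=0$, we have $c_i=0$.
- For a thick class with $N_i\ge1$, we have $N_i\ge\xi_iq_i$, so $g_i\ge f(\xi_iz_i)\ge\xi_if(z_i)$.

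Hence $y_i\le R_ig_i$, and rule 1 uses valid probabilities, with $0/0$ read as 0. Whether the organ reaches class $i$ is independent of that class's compatibility draws. By induction along the list, it reaches class $i$ with probability $R_i$ and is allocated there with probability $y_i$.

The rate in rule 2 is nonnegative by (2) and (3). The probability in rule 3 is at most one because $q_i\xi_i\le N_i$. It equals one for a sparse class.

*The steady state.* By rule 2, transplants and deactivations together remove active class-$i$ patients at rate exactly $x_i\xi_i$. The total departure rate from active class $i$ is therefore $m_i(N_i)$, which depends on no other queue. By rule 3, the rate of moves into active class $k$ is $m_i(N_i)P_{ik}$, where $P_{ik}=\tau_{ik}q_i/\Lambda_i$. The row sums of $P$ are less than one, and flow conservation reads

$$\Lambda_k=\lambda_k+\sum_i\tau_{ik}q_i=\lambda_k+\sum_i\Lambda_iP_{ik}.$$

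An ignored class has $\Lambda_k=0$, so no active patient ever enters it. All other classes have $\Lambda_k>0$.

Thus $N$ is an open Jackson network with service rates $m_i(\cdot)$, routing matrix $P$ and traffic rates $\Lambda_i$. Such a network is ergodic, with the stated product-form law, whenever each marginal is summable (Jackson, 1963). Summability holds because $m_i(n)\ge D_in$. For a sparse class $m_i(n)=n\Lambda_i/q_i$, which gives the Poisson law. ∎

### A.4 Proof of Lemma 4

We drop the index $i$.

*Sparse class.* Here $Z=\xi z$, $E\xi=1$ and $\operatorname{Var}\xi=1/q$. Also $z/q=a\le\kappa/(1-\kappa)\le4\kappa/3$.

If $\xi\le1$, concavity of $f$ gives $W=\xi$. If $\xi>1$, let $U$ have density proportional to $e^{-t}$ on $[0,z]$, and let $\bar u$ be its mean. Then

$$\frac{f(\xi z)}{\xi f(z)}=E_U\,e^{-(\xi-1)U}\ge1-(\xi-1)\bar u.$$

In both cases,

$$\xi-W\le\bar u\,\xi(\xi-1)^+\le\bar u\bigl((\xi-1)^2+(\xi-1)^+\bigr).$$

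We have $\bar u\le\min\{z/2,1\}\le\sqrt{z/2}$ and $E(\xi-1)^+=\frac12E|\xi-1|\le1/(2\sqrt q)$. Using $\kappa\le1/4$,

$$1-E\,W\le\frac z{2q}+\sqrt{\frac z{8q}}\le\frac{\sqrt\kappa}3+\sqrt{\frac\kappa6}\le\sqrt\kappa.$$

*Thick class.* Put $\psi=m(N)-\Lambda$. The definitions give

$$\psi=D(N-q)^+-\Lambda(1-\xi).$$

By Lemma 3, $m(n)P(N=n)=\Lambda P(N=n-1)$. Summing this identity, with and without a factor $n$, gives $E\psi=0$ and $E[\psi N]=\Lambda$. Since $(1-\xi)(N-q)\le0$,

$$\Lambda=E[\psi\,(N-q)]\ge D\,E\bigl[((N-q)^+)^2\bigr].$$

Now $E\psi=0$ and the Cauchy–Schwarz inequality yield $\Lambda E(1-\xi)=D\,E(N-q)^+\le\sqrt{D\Lambda}$. Finally $\Lambda\ge\lambda\ge D/\kappa$, so $E(1-\xi)\le\sqrt\kappa$. ∎

### A.5 Proof of Lemma 5

Thick classes contribute constants to $S_i$, and sparse classes contribute independent scaled Poisson variables. Hence

$$E\,S_i=s_i,\qquad\operatorname{Var}S_i\le\frac{\kappa}{1-\kappa}\,s_i.\tag{4}$$

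If $s_i=0$, then $S_i=0$. Otherwise, apply the inequality $(t-c)^+\le t^2/(4c)$ with $t=\theta(S_i-s_i)$ and $c=(1-\theta)s_i$:

$$E(\theta S_i-s_i)^+\le\frac{\theta^2\operatorname{Var}S_i}{4(1-\theta)s_i}\le\frac{\theta^2}{1-\kappa}\cdot\frac{\sqrt\kappa}2.$$

For $\kappa\le1/4$ we have $\theta^2\le1-\kappa$, which proves the lemma. The factor $s_i$ has cancelled, so the bound holds however far down the list the class is. ∎

## B Other Omitted Proofs

### B.1 Proof of Corollary 1

Call a pair $(i,j)$ *reduced* if $\rho_{ij}>\kappa$ and $D_i>\kappa\lambda_i$. Such a pair has $D_i\le\kappa^2\mu_j$. By ignoring compatible patients at random, the planner can lower $\rho_{ij}$ to $\kappa$ on every reduced pair. The resulting market is $\kappa$-fine. Let $\varepsilon=\sqrt\kappa$ and $x\in\mathcal F$. By Theorem 1, it suffices to show that $(1-\varepsilon)x$ satisfies (1) in the new market.

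The new queue lengths are $q'=q(x)+\varepsilon A^{-1}x_\bullet$, so $q_i'\ge q_i(x)+\varepsilon x_{ij}/D_i$. Fix $j$ and $G$. Let $\beta_1$ and $\beta_2$ be the sums of $x_{ij}/\mu_j$ over the unreduced and the reduced pairs in $G$. Then $\beta_1+\beta_2\le1$.

Exposures of unreduced pairs have not fallen. Each reduced pair has exposure at least $\kappa\varepsilon x_{ij}/D_i\ge x_{ij}/(\varepsilon\mu_j)$. Therefore the new exposures satisfy

$$e^{-z_j'(G)}\le(1-\beta_1)\,e^{-\beta_2/\varepsilon}\le\frac{1-\beta_1}{1+\beta_2/\varepsilon}.$$

Let $L=1-(1-\varepsilon)(\beta_1+\beta_2)\ge\varepsilon$. Then $L(1+\beta_2/\varepsilon)\ge L+\beta_2\ge1-\beta_1$. Hence $e^{-z'_j(G)}\le L$, which is (1). ∎

### B.2 Proof of Proposition 1

Let $\mathcal K$ be the convex set of pairs $(x,q)\ge0$ that satisfy (1) with exposures computed from $q$. The inequality $Aq+x_\bullet\le\lambda$ implies $q\le q(x)$. Hence $\mathcal F$ is the projection of $\{(x,q)\in\mathcal K:Aq+x_\bullet\le\lambda\}$.

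Every class is reachable, so $A^{-1}\lambda>0$. For small $t>0$, the point $(0,A^{-1}(\lambda-t\mathbf 1))$ lies in $\mathcal K$ and satisfies the linear constraints strictly. By Slater's theorem there are multipliers $p\ge0$ such that the optimal pair $(x,q(x))$ maximizes the Lagrangian over $\mathcal K$.

Hold $q$ fixed at $q(x)$. Then $(x_{ij}/\mu_j)_i$ maximizes $\sum_i(w_{r(i)}v_{ij}-p_i)b_i$ over the polymatroid of type $j$, so it is a convex combination of optimal vertices. Each optimal vertex is the unique optimum under some arbitrarily small perturbation of the coefficients. The greedy algorithm for the perturbed coefficients produces that vertex from a list of the stated kind. ∎

### B.3 Proof of Proposition 2

Fix $j$ and $\ell$. In state $N$, the plain rule serves class $i$ on the list with probability $y_i^\circ(N)=e^{-S_i}f(Z_i)$. We first compare this with $\xi_ib_i$ under the law of Lemma 3. When $b_i>0$,

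$$\min\{\xi_ib_i,\,y_i^\circ\}\ge b_iW_i\bigl(1-(S_i-s_i)^+\bigr).$$

By (4), $E(S_i-s_i)^+\le\sqrt{\kappa s_i}$. If $s$ is the total exposure of the list, then $\sum_ib_is_i\le\int_0^ste^{-t}dt\le f(s)=\|b\|_1$. The Cauchy–Schwarz inequality gives $\sum_ib_i\sqrt{s_i}\le\|b\|_1$. With independence and $1-\sqrt\kappa\le E\,W_i\le1$, we obtain

$$E\sum_i\min\{\xi_ib_i,\,y_i^\circ\}\ge(1-2\sqrt\kappa)\|b\|_1.$$

Also $E\sum_i\xi_ib_i=\|b\|_1$, and $E\sum_iy_i^\circ\le\|b\|_1$ by Jensen's inequality. Define

$$\Delta(N)=\sum_{j,\ell}\mu_j\alpha_{j\ell}\sum_i\bigl|\xi_ib_i^{j\ell}-y_i^{\circ j\ell}(N)\bigr|.$$

The preceding bounds give $E\Delta\le4\sqrt\kappa\,\|x\|_1$.

Now consider two copies of the plain system. Give them the same arrivals and lists, and pair as many patients of each class as possible. Paired patients share their clocks and compatibility draws. The $\ell_1$ distance between the states is the number of unpaired patients, and each of these abandons at rate at least $\min_id_i$. Arrivals and class changes do not increase the distance.

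Organ arrivals do not increase it either. If the two copies make different choices, the higher-ranked choice is an unpaired patient. Removing that patient lowers the distance by one, and the other copy's choice raises it by at most one.

The active process $N$ of the capped policy has the transitions of the plain system, except that class $i$ is removed at rate $x_i\xi_i$. We obtain it from one copy by cancelling or adding removals at total rate at most $\Delta(N)$. Each such change raises the distance by at most one. The long-run mean distance between $N$ and the plain system is therefore at most $E\Delta/\min_id_i$.

Adding one class-$i$ patient changes $y^{\circ j\ell}$ by at most $2\rho_{ij}$ in $\ell_1$ norm. Since $x_{ij}=\mu_j\sum_\ell\alpha_{j\ell}E[\xi_ib_i^{j\ell}]$, it follows that

$$\|x^\circ-x\|_1\le E\Delta+2\max_i\nu_i\cdot\frac{E\Delta}{\min_id_i}.\qquad∎$$

### B.4 Proof of Proposition 3

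*The linear system.* Interpolate $f$ linearly at the multiples of $\eta/4$, up to the first multiple above $\log(4/\eta)$, and continue it as a constant. The result has the form $\hat f(z)=\min_l(t_lz+\gamma_l)$ with $t_l,\gamma_l\ge0$. It has $O(\eta^{-1}\log(4/\eta))$ pieces and satisfies $(1-\eta/4)f\le\hat f\le f$.

The constraints $x_j(G)\le\mu_j\hat f(z_j(G))$ for all $G$ are equivalent to

$$\sum_i\bigl(x_{ij}/\mu_j-t_lz_{ij}\bigr)^+\le\gamma_l\qquad\text{for all }l,$$

where $t_lz_{ij}=0$ if $t_l=0$. Introducing one variable for each positive part makes them linear. Round $t_l$, $\gamma_l$ and the finite $a_{ij}$ down to rationals, losing at most a factor $1-\eta/4$ in each. Together with $x\ge0$ and $q(x)\ge0$, the resulting constraints define $\mathcal F_\eta\subseteq\mathcal F$. Since $(1-\eta/4)^3\ge1-\eta$ and $q((1-\eta)x)\ge q(x)$, we also have $(1-\eta)\mathcal F\subseteq\mathcal F_\eta$.

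*The lotteries.* Fix $j$, discard the classes with zero exposure, and let $b$ be a point of the polymatroid. Suppose $G$ has finite exposure and maximizes $b(G)-f(z(G))$. Comparing $G$ with the sets that differ from it in one class, and using strict concavity, gives $G=\{i:b_i>f'(z(G))z_i\}$.

List the support of $b$ in decreasing order of $b_i/z_i$, and let $b'$ be the vertex of this list. Every tight set with finite exposure is a prefix of the list, so it is tight at $b'$. A tight set with infinite exposure has $b(G)=1$. It then contains the whole support, which itself has infinite exposure, so it too is tight at $b'$.

If $b\ne b'$, follow the ray from $b'$ through $b$ until it leaves the polymatroid. This writes $b$ as a mixture of $b'$ and a point on a face of lower dimension. Along the ray, the order of the ratios changes $O(K^2)$ times, and only prefixes, the full set and nonnegativity need to be checked. Repeating the step at most $K$ times gives (2). ∎

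### B.5 Proof of Lemma 1

Let $q^C$ and $z^C$ be the queue lengths and exposures of $x^C$ in the market of $C$, extended by zero. Patients never change region, so balancedness gives $q(\bar x)=\sum_C\delta_Cq^C\ge0$. It also gives $\sum_C\delta_C\mu_j^C=\mu_j$.

In particular $\bar x_j(G)\le\mu_j$, which proves (1) when some class in $G$ has $\rho_{ij}=1$. Otherwise, apply Jensen's inequality with the weights $\delta_C\mu_j^C/\mu_j$:

$$\bar x_j(G)\le\sum_C\delta_C\mu_j^Cf\bigl(z_j^C(G)\bigr)\le\mu_j\,f\Bigl(\sum_C\delta_C\frac{\mu_j^C}{\mu_j}\,z_j^C(G)\Bigr).$$

We have $\sum_C\delta_Cz_j^C(G)=z_j(G)$. Bounding $\mu_j^C/\mu_j$ by $1$ gives the first claim, and bounding it by $1-\sigma$ gives the second. ∎

### B.6 Proof of Theorem 2

We use the theorem of Scarf (1967) in the following form.

> For each coalition $C$, let $Y^C$ be a nonempty compact set of rate vectors supported on the classes of $C$. Suppose that $\sum_C\delta_CY^C\subseteq Y^{\mathcal R}$ for all balanced weights supported on proper coalitions. Then there is $x^*\in Y^{\mathcal R}$ such that no $C$ and $x\in Y^C$ satisfy $u^r(x)>u^r(x^*)$ for all $r\in C$.

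Indeed, let each coalition attain the payoffs dominated by $u(x)$ for some $x\in Y^C$. This game is balanced in Scarf's sense because $u^r(\sum_C\delta_Cx^C)=\sum_{C\ni r}\delta_Cu^r(x^C)$.

*Fine markets.* By Lemma 1, Scarf's theorem applies with $Y^C=\mathcal F^C$. By Theorem 1, the capped priority policy for the resulting $x^*$ delivers $(1-2\sqrt\kappa)x^*$. Since $\mathcal X^C\subseteq\mathcal F^C$, this vector is in the $2\sqrt\kappa$-core.

*The sets $\mathcal X^C$ are compact.* They are bounded by Lemma 2. Let $x$ be a limit of achievable vectors. For each $n$, choose a policy whose expected transplant counts by time $t$ are at least $(x_{ij}-1/n)t$ for all $t\ge t_n$, where $t_n\ge1$. Run these policies in succession, each ignoring the patients who arrived before it began. Give the $n$th policy a period of length $\max\{t_n,nt_{n+1}\}$. Each start-up interval is then a vanishing fraction of the elapsed time, so the combined policy delivers $x$.

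*Arbitrary markets.* We claim that $(1-1/e)\sum_C\delta_Cx^C\in\mathcal X$ whenever $\delta$ is balanced and $x^C\in\mathcal X^C$.

For each $C$, simulate a policy that delivers $x^C$ on the actual patients and organs of $C$. After a patient receives a real transplant, continue that patient's class changes, abandonment and compatibility draws artificially. The simulations are then unaffected by real allocations. Independently, give each patient of region $r$ a label $C\ni r$ with probability $\delta_C$. A patient *requests* an organ if the simulation named by the label assigns that organ to the patient. Each patient requests at most once, and is waiting and compatible at that time.

Condition on all the simulations, and consider an organ from region $r$. Distinct patients request it independently, with probabilities whose sum is at most $\sum_{C\ni r}\delta_C=1$. For such requests, fair contention resolution (Feige and Vondrák, 2010) selects at most one requester so that each patient, conditional on requesting, is selected with probability at least $1-1/e$. This proves the claim.

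Apply Scarf's theorem with $Y^C=\mathcal X^C$ for proper coalitions and $Y^{\mathcal R}=(1-1/e)^{-1}\mathcal X\supseteq\mathcal X$. The vector $(1-1/e)x^*$ is in the $1/e$-core. ∎

### B.7 Proof of Theorem 3

Let $g(n)$ be the probability that one of $n$ patients is compatible. Consider the birth–death chain with birth rate $\lambda$ and death rate $dn+\mu g(n)$, and let $\mathcal T(\lambda,\mu,d)=\mu E\,g(N)$ be its stationary throughput. We use three facts from Okada (2026, Lemma 2 and the proof of Theorem 3).

1. Under a priority ranking, every prefix $G$ receives the throughput $\mathcal T(\lambda(G),\mu,d)$.
2. The function $\mathcal T$ is concave and nondecreasing in $\lambda$, and vanishes at $\lambda=0$.
3. Every mixture of rankings is reproduced exactly by a tiered policy.

Under any policy, the number of waiting patients in $G$ stochastically dominates the chain with birth rate $\lambda(G)$. Flow conservation then gives

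$$x(G)\le\mathcal T(\lambda(G),\mu,d)\qquad\text{for all }G.\tag{5}$$

By fact 2, these inequalities define a polymatroid. By facts 1 and 3, every point of it is delivered by a tiered policy. Thus (5) describes $\mathcal X$, and likewise each $\mathcal X^C$.

Rescaling time shows that $\mathcal T$ is homogeneous of degree one in $(\lambda,\mu,d)$. It is nonincreasing in $d$, because a larger $d$ makes the queue stochastically shorter. Let $\omega_C=\mu^C/\mu$, and let $\lambda^C(G)$ be the arrival rate of the classes of $G$ that belong to $C$. If $\omega_C=0$, then $\mathcal X^C=\{0\}$. Otherwise every $x^C\in\mathcal X^C$ satisfies

$$x^C(G)\le\omega_C\,\mathcal T\Bigl(\frac{\lambda^C(G)}{\omega_C},\mu,\frac d{\omega_C}\Bigr)\le\omega_C\,\mathcal T\Bigl(\frac{\lambda^C(G)}{\omega_C},\mu,d\Bigr).$$

For balanced weights, $\sum_C\delta_C\omega_C=1$ and $\sum_C\delta_C\lambda^C(G)=\lambda(G)$. By fact 2 and Jensen's inequality, $\sum_C\delta_Cx^C$ satisfies (5). Scarf's theorem with $Y^C=\mathcal X^C$ completes the proof. ∎

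### B.8 Proof of Theorem 4

By Scarf's theorem with $Y^C=\mathcal X^C$, it suffices to show that $\bar x=\sum_C\delta_Cx^C\in\mathcal X$ whenever $x^C\in\mathcal X^C$ and $\delta$ is balanced and supported on proper coalitions. Every proper coalition has $\mu_j^C\le(1-\sigma)\mu_j$, so both parts of Lemma 1 apply.

Let $q=q(\bar x)$, with exposures $z$. Constraint (1) for single classes gives $\bar x_i\le\nu_iq_i$, and hence $(A+\operatorname{diag}(\nu_i))q\ge\lambda$. This matrix has a nonnegative inverse, so $q^-\le q\le q^+$. In particular $q^+\le e^Bq$ and $z_j(G)\le B$.

Put $\eta=\sigma e^{-B}/2$. Then

$$q\bigl((1+\eta)\bar x\bigr)=q-\eta(q^+-q)\ge(1-\sigma/2)\,q.$$

For $0\le t\le B$,

$$f\bigl((1-\sigma/2)t\bigr)\ge f\bigl((1-\sigma)t\bigr)+\tfrac\sigma2\,t\,e^{-B}\ge(1+\eta)\,f\bigl((1-\sigma)t\bigr).$$

These two inequalities and Lemma 1 show that $(1+\eta)\bar x\in\mathcal F$. By assumption $2\sqrt\kappa\le\eta/2$, so $(1-2\sqrt\kappa)(1+\eta)\ge1$. Theorem 1 now gives $\bar x\in\mathcal X$.

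Under the sparse scaling, $\sigma$ is fixed and $\kappa=O(1/n)$. The vectors $q^+/n$ and $q^-/n$ have positive limits and $na_{ij}$ is bounded, so $B$ can be chosen independently of large $n$. ∎

### B.9 Proof of Proposition 4

Call $e^r=u^r(x)-3n$ the *surplus* of region $r$.

*The grand coalition.* Total utility equals the rate of all transplants plus the rate of rare transplants. When $k$ patients are waiting, abandonments occur at rate $k$, and rare transplants at rate at most $\min\{3,2k\}\le k+1$. Patients arrive at total rate $9n$. Hence every $x\in\mathcal X$ has $e^1+e^2+e^3\le1$.

*A single region.* Using only its common organs, a region has a queue dominated by an M/M/1 queue with arrival rate $3n$ and service rate $303n$. That queue has mean $0.01$, so the region secures a surplus of at least $-0.01$.

*A pair.* By symmetry, consider regions 1 and 2. They keep one reserve place for a type-3 patient, who is offered only rare organs 1 and 2. These reach the pair at total rate $1.8$. Whenever the place falls vacant, it is assigned to region 1 with probability $t$ and otherwise to region 2. The next type-3 patient to arrive in that region takes it. All other patients queue for their own region's common organs.

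A reserved patient receives expected value $2\cdot1.8/2.8=1+0.8/2.8$, and a cycle has mean length $1/n+1/2.8$. The place therefore earns surplus at rate

$$\gamma=\frac{0.8\,n}{n+2.8}>0.77.$$

For any $t\in[0,1]$, the two regions secure the surpluses $t\gamma-0.01$ and $(1-t)\gamma-0.01$.

*Blocking.* Take any $x\in\mathcal X$. If some $e^r\le-0.03$, region $r$ gains at least $0.02$ by leaving alone. Otherwise choose a pair, say $\{1,2\}$, with $e^1+e^2\le2/3$. The numbers $e^1+0.03$ and $e^2+0.03$ are positive and sum to less than $\gamma$. Some $t$ therefore gives each of the two regions a gain of at least $0.02$.

In both cases every seceding region has $u^r(x)+0.02\le3n+1$. Since $(3n+1)/(200n)<0.02$,

$$\Bigl(1-\frac1{200n}\Bigr)\bigl(u^r(x)+0.02\bigr)>u^r(x).$$

Thus $x$ is not in the $(\kappa/200)$-core. ∎
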